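# Soliton condensation in the hedgehog-free $O(3)$-$\sigma$ and $CP_1$ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional $O(3)$-$\sigma$ model on decorated cubic lattices with hedgehogs strictly forbidden. We map it exactly, in all topological sectors, to a monopole-free $CP_1$ model with an independent gauge field, and construct soliton operators of unit charge. For two families of nearest-neighbor couplings we prove that the spin correlations decay exponentially, that the soliton operator has long-range order, and that the correlations of the topological current decay no faster than $|x|^{-3}$. This establishes, for these families, the paramagnet with an emergent photon found numerically by Motrunich and Vishwanath. In a strong magnetic field the soliton correlation decays exponentially, so the models have a phase transition at which solitons condense.

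## I. Introduction

The $O(3)$-$\sigma$ and $CP_1$ models have the Euclidean actions

$$S_\sigma=\frac1{2g_\sigma^2}\int(\partial_\mu\vec n)^2\,d^3x,\qquad S_{CP}=\frac1{g^2}\int|D_\mu z|^2\,d^3x ,$$

where $\vec n\in S^2$ and $z\in\mathbb C^2$ are unit vectors. The map $\vec n=z^\dagger\vec\sigma z$ identifies the topological current of the first model with the magnetic flux of the second. The topological charge $Q$ is conserved as long as hedgehogs, the monopoles of the $CP_1$ description, are absent.

Stephany and Vollmann [1] used the canonical map of Ref. [2] to compare the partition functions of the two models. They also transported a disorder operator from one model to the other. Their motivation was that the condensation of solitons should drive a phase transition, a question studied by formal continuum methods in Ref. [3]. The correlations of the operator are not computed in Ref. [1]. Moreover, that operator rotates $\vec n$ about the third axis. It therefore fixes the configuration $\vec n=\hat e_3$ and cannot shift $Q$ on all configurations.

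On the lattice the question has been studied by simulation. Lau and Dasgupta [4] found that the cubic model without hedgehogs appears to be ordered at all temperatures. Kamal and Murthy [5] disordered it by allowing bound pairs. Motrunich and Vishwanath [6] placed additional spins on the links and found a paramagnet with dipolar flux correlations. They proposed that it is the photon phase of a noncompact $CP_1$ model. Further numerical evidence appears in Refs. [7,8].

The rigorous results that we know concern theories in which a Maxwell field is present from the start [9,10,11]. We know of no proof that a hedgehog-free $O(3)$ model has this phase. There are two difficulties. The gauge field is a function of the spins, and the absence of hedgehogs is a hard constraint, which a Coulomb field cannot simply be added to.

Here we give such a proof. We use the opposite shifts of Pfister's Mermin–Wagner argument [12], with the idea of treating singular interactions and hard cores by percolation [13,14,15]. We adapt these ideas to a gauge field, and add a flow argument that makes room for a full unit of magnetic charge. Section II defines the model and states the results. Section III derives the $CP_1$ representation, and Section IV constructs the shifts. Sections V and VI treat the solitons and the photon.

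## II. Lattice quantization

Consider the torus $(\mathbb Z/L\mathbb Z)^3$, with $L$ even and $V=L^3$. It has vertices $x$, links $e$, plaquettes $p$ and cubes $c$, and $d$ denotes the lattice exterior derivative. Divide each link into $m$ bonds and put a spin at every end of a bond. The lattice of Ref. [6] has $m=2$. The unconstrained weight is

$$d\Omega=\prod_i d\nu(\vec n_i)\prod_{\langle ii'\rangle}w_{J_{ii'}}(\vec n_i\cdot\vec n_{i'}),\qquad w_J(y)=\frac{Je^{Jy}}{\sinh J}. \tag{1}$$

Here $\nu$ is the probability measure on $S^2$ proportional to $e^{Hn^3}$, and $H$ is a magnetic field.

Lift each spin to a unit spinor $z_i$ with a uniformly distributed phase. Let $U_{ii'}=z_i^\dagger z_{i'}/|z_i^\dagger z_{i'}|$, and let $e^{ia_e}$ be the product of these phases along the link $e$. Following Refs. [6,16], define

$$F_p\equiv(da)_p \pmod{2\pi},\qquad |F_p|<\pi,\qquad (dF)_c=2\pi q_c . \tag{2}$$

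The flux $F$ and the integer hedgehog numbers $q_c$ depend only on the spins, and are defined almost everywhere.

Let $Z(q)$ be the $\Omega$-weight of the configurations with hedgehog numbers $q$. The hedgehog-free model is the normalized restriction of $\Omega$ to $q=0$, with expectation $\langle\cdot\rangle$ and probability $P$. Conjugating all spinors reverses $F$, so $Z(q)=Z(-q)$.

The charge of a time slice is the integer $Q=\frac1{2\pi}\sum F_p$, summed over a plane $x_3=\text{const}$. Between consecutive planes it changes by the sum of the $q_c$ in the layer. Let $\mathsf T$ be the transfer operator of a layer restricted to $q=0$. Let $\mu_c^\pm$ be the operator with the same weight, restricted to $q=\pm\delta_c$. Then

$$[Q,\mathsf T]=0,\qquad[Q,\mu^\pm_c]=\pm\mu_c^\pm . \tag{3}$$

These are our soliton operators. As in the Euclidean construction of Ref. [9], their correlation is a ratio of partition functions,

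$$G(c,c')=Z(\delta_c-\delta_{c'})/Z(0). \tag{4}$$

We treat two families of couplings.

**(A)** All bonds have the same coupling $J$. Either $m\ge10$ and $|J|$ is small, or $J$ is arbitrary and $m\ge m_0(J)$. The precise condition is (8) below.

**(B)** Here $m=2$. On each link, the bond touching the vertex with $x_1+x_2+x_3$ even has coupling $-K$, and the other bond has coupling $J$. We take $K$ large and $|J|$ small.

Throughout, $C$ and $\kappa$ denote positive constants independent of $L$ and of positions.

**Theorem 1.** *In both families the following hold for small $|H|$ and large $L$.*

*(a) $|\langle n_i^1n_{i'}^1\rangle|\le Ce^{-\kappa|i-i'|}$. At $H=0$ the same holds for $\langle\vec n_i\cdot\vec n_{i'}\rangle$.*

*(b) $G(c,c')\ge\kappa$ whenever $|c-c'|\ge C$.*

*(c) $\langle Q^2\rangle\ge\kappa L$.*

*(d) Let $\mathcal C(x)$ be any infinite-volume limit of the translation-averaged correlation matrix of $F$. Then $\sum_x|\mathcal C(x)|=\infty$ and $\limsup_{|x|\to\infty}|x|^3|\mathcal C(x)|>0$.*

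**Theorem 2.** *In both families, for large $H$, one has $G(c,c')\le Ce^{-\kappa|c-c'|}$.*

## III. Equivalence of the partition functions

Fix the spinors at the ends $x,y$ of a link and integrate over its inner spins. This gives a measure $W(z_x,z_y,a)\,da/2\pi$ for the link phase. We check below that it has a density. Writing $F=da+2\pi\ell$ with $\ell$ integer valued, we obtain

$$Z(q)=\int\prod_xd\nu(z_x)\prod_eW(z_x,z_y,a_e)\frac{da_e}{2\pi}\sum_{\ell:\,d\ell=q}\ \prod_p\mathbf 1\big[|(da)_p+2\pi\ell_p|<\pi\big]. \tag{5}$$

This is a $CP_1$ model in which $a$ is an independent variable. The identity is exact, and it also holds at each fixed value of $Q$. Under it, $\mu_c^\pm$ becomes a Dirac monopole with string $\ell$. We keep the notation $\Omega$ for the unconstrained weight in these variables.

### A. The link weight

Take family (A) with $H=0$. Let $\gamma$ be the angle between two spins and put $y=\cos^2(\gamma/2)$. The Fourier coefficient $\int We^{2isa}da/2\pi$, with $s\in\mathbb Z/2$, is the $m$-fold convolution of the kernel $w_JU^{2s}$.

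We use the Wigner functions $d^j_{ss}=y^{|s|}P^{(0,2|s|)}_{j-|s|}(2y-1)$, where $j=|s|,|s|+1,\dots$. By Schur orthogonality, the kernels $(2j+1)U^{2s}d^j_{ss}$ are mutually orthogonal projections. Hence

$$W=\sum_{j,s}(2j+1)\lambda_{js}^m\,d^j_{ss}(\gamma)\,(Ue^{-ia})^{2s},\qquad\lambda_{js}=\int_0^1w_J(2y-1)\,d^j_{ss}\,dy . \tag{6}$$

The term $j=0$ equals 1. The terms $j=\frac12$ give the usual hopping term, proportional to $\mathrm{Re}(z_x^\dagger z_ye^{-ia})$. Since $|d^j_{ss}|\le1$,

$$|W-1|\le\varepsilon_m(J):=\sum_{j>0}\sum_{s=-j}^{j}(2j+1)|\lambda_{js}|^m . \tag{7}$$

The condition defining family (A) is

$$m\ge7,\qquad\varepsilon_m(J)<1/9 . \tag{8}$$

Parseval's identity gives $(2j+1)\lambda_{js}^2\le J\coth J$. Thus (7) converges for $m\ge7$, locally uniformly in $J$. Since $|\lambda_{js}|<1$ for $j>0$, it decreases to zero as $m\to\infty$.

At $J=0$, Rodrigues' formula and $j-|s|$ integrations by parts give

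$$\lambda_{js}=(-1)^{j-|s|}\frac{|s|}{j(j+1)}\qquad(j>0).$$

Consequently

$$\varepsilon_{10}(0)\le\sum_{N\ge2}N^2\Big(\frac2{N+1}\Big)^{10}<0.0694+0.0088+0.0017+0.0012<\frac19 .$$

The four numbers bound the terms $N=2,3,4$ and the tail. So (8) holds in the ranges stated in Section II.

Now take family (B) with $J=H=0$, and let $x$ be the even end of the link. The middle spinor can be written as

$$\sin(\vartheta/2)\,z_x+\cos(\vartheta/2)\,e^{i\varphi}z_x^\perp .$$

Here $\varphi$ is uniform, and $\vartheta\to0$ in probability as $K\to\infty$. Up to constant shifts of $a$ and $\varphi$,

$$a=-\varphi+\arg(1+te^{i\varphi}),\qquad t=\tan(\vartheta/2)\cot(\gamma/2),$$

where $\gamma$ is the angle between $\vec n_x$ and $\vec n_y$.

For $0<t\neq1$ this function of $\varphi$ is analytic and nonconstant, so $W$ exists. For $t<1$ it is a diffeomorphism of the circle with $|da/d\varphi|\le(1-t)^{-1}$. Averaging over $\vartheta$,

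$$W\ge v(\vec n_x,\vec n_y):=\mathbb E_\vartheta(1-t)_+,\qquad\int W\frac{da}{2\pi}=1 . \tag{9}$$

For $\gamma>0$ we have $v>0$, and $v\to1$ as $K\to\infty$.

### B. Chessboard bounds

The measure $\Omega$ is reflection positive in all coordinate planes through vertices. Indeed, it is invariant under these reflections, and the two sides are independent given the variables in the planes. The chessboard estimate [17] then states the following. If $f_c\ge0$ depends on the variables of the closed cube $c$, then

$$\Omega\Big(\prod_cf_c\Big)\le\prod_c\Omega(f_c^{\rm all})^{1/V},$$

where $f_c^{\rm all}$ is the product of the reflected copies of $f_c$ over all cubes.

Let $M\ge1$ bound the total weight of a link with fixed end spins, and suppose that $Z(0)\ge\zeta^V$. Write $\|f\|$ for the integral of $f$ with the weight (1) of a single cube.

Let $0\le f_c\le1$. In $f_c^{\rm all}$ keep only $V/8$ vertex-disjoint copies, and bound the other links by $M$. The function $\mathbf 1[q_c=0]$ is reflection invariant, so for any set $A$ of cubes

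$$\Omega\Big(\prod_{c\in A}f_c\prod_{c\notin A}\mathbf 1[q_c=0]\Big)\le Z(0)\prod_{c\in A}M^3\zeta^{-1}\|f_c\|^{1/8}. \tag{10}$$

In any set $A$ of links, or of plaquettes, at least a third are parallel and can be assigned to distinct cubes. If each member carries a function $0\le f\le1$ with $\|f\|\le\eta$, then

$$\Big\langle\prod_Af\Big\rangle\le\big(M^3\zeta^{-1}\eta^{1/8}\big)^{|A|/3}, \tag{11}$$

provided the base is at most 1.

### C. Splitting the link weight

Let $\Theta$ be the rotation by $\pi$ about the third axis. It acts on spinors as $\sigma_3$.

**Lemma 1.** *For small $|H|$ one may take $\zeta>0$ independent of $L$. There are a function $u(\vec n_x,\vec n_y)$ and a number $\beta_0<1/5$ with the following properties.*

- *Almost everywhere, $0<u\le W$.*
- *The function $u$ is invariant under $\Theta$ in each argument separately.*
- *With $\theta_e=u/W$, every set $A$ of links satisfies $\big\langle\prod_{e\in A}(1-\theta_e)\big\rangle\le\beta_0^{|A|}$.*

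*Proof.* In family (A), the field changes $W$ by a factor between $e^{-2m|H|}$ and $e^{2m|H|}$. Take $u=e^{-2m|H|}(1-\varepsilon_m)$. Then

$$1-\theta_e\le1-e^{-4m|H|}\,\frac{1-\varepsilon_m}{1+\varepsilon_m},$$

which is below $1/5$ for small $|H|$ by (8). If all $|a_e|<\pi/4$, then $F=da$ and $q=0$. So $\zeta=(u/4)^3$ works.

In family (B), turning on $J$ and $H$ changes $W$ by a factor between $e^{-\eta}$ and $e^{\eta}$, where $\eta=2|J|+2|H|\le1$. Take

$$u=e^{-\eta}\min\{v(\vec n_x,\vec n_y),\,v(\Theta\vec n_x,\vec n_y)\}.$$

To bound $Z(0)$, confine the even vertex spins within $\pi/4$ of the north pole and the odd ones within $\pi/4$ of the south pole. Require also $|a_e|<\pi/4$. On this set $u\ge e^{-1}\mathbb E_\vartheta(1-\tan(\vartheta/2))_+$, which gives $\zeta>0$ uniformly in $K\ge1$.

Finally, (9) shows that $\|1-\theta_e\|\to0$ as $K\to\infty$ and $\eta\to0$. The last property then follows from (11). ∎

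## IV. Clusters and shifts of the gauge field

We enlarge the configuration space by random labels, which are independent given $(z,a)$. Each link is *active* with probability $1-\theta_e$. An inactive link then has weight $u$, independent of $a_e$. An active link has weight $W-u$.

Choose a smooth function $0\le\psi\le1$ on $\mathbb R$, equal to 1 for $|F|\le\pi-2\delta$ and to 0 for $|F|\ge\pi-\delta$. Label each plaquette *mobile* with probability $\psi(F_p)^2$, and *rigid* otherwise. In Section V A some plaquettes are left unlabeled, which does not affect the estimates below.

A link is *frozen* if it is active or lies on a rigid plaquette. Let $D_x$ be the maximal length of a self-avoiding frozen path starting at $x$.

**Lemma 2.** *For sufficiently small $\delta$, one has $P(D_x\ge n)\le Ce^{-\kappa n}$.*

*Proof.* If every link of a set $A$ lies on a rigid plaquette, then at least $|A|/4$ plaquettes have $|F_p|>\pi-2\delta$. These can be specified in at most $4^{|A|}$ ways. By (11), this event has probability at most $\eta^{|A|}$, where $\eta\to0$ as $\delta\to0$. Together with Lemma 1, for $0<t<1$,

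$$P(A\text{ frozen})\le\sum_{A=A_1\sqcup A_2}\min\{\beta_0^{|A_1|},\eta^{|A_2|}\}\le(\beta_0^{1-t}+\eta^t)^{|A|}.$$

Choose first $t$ and then $\delta$ so that the base is below $1/5$. There are at most $6\cdot5^{n-1}$ paths of length $n$. ∎

We fix $\delta$ and $\psi$ from now on.

*Proof of Theorem 1(a).* We use a cluster flip [18]. Let $i$ and $i'$ lie on distinct links $e$ and $e'$. Given $(z,a)$, the two spins are independent. The conditional mean of $n_i^1$ depends only on the variables of $e$, and it changes sign when $\Theta$ acts on both ends of $e$.

Apply $\Theta$ at the ends of $e$ and at all vertices joined to them by active paths, keeping $a$ fixed. This preserves all weights and the constraint. So only configurations with an active path from $e$ to $e'$ contribute, and Lemma 2 gives the bound. At $H=0$, rotation invariance gives the bound for $\vec n_i\cdot\vec n_{i'}$. ∎

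Now let $h^0$ be a real plaquette field with $h^0\equiv d\alpha\pmod{2\pi}$ for some real link field $\alpha$. Call the labels *admissible* if the bounding box of each frozen cluster does not wrap around the torus and $dh^0=0$ in that box.

In each such box solve $db=h^0$ in the axial gauge. Keep this $b$ on the links of the cluster, and put $b=0$ on unfrozen links. If $x$ belongs to the cluster, the box has sides at most $2D_x$. Hence on the cluster

$$|b_e|\le4D_x\max_{\rm box}|h^0| . \tag{12}$$

Modulo $2\pi$, the field $b-\alpha$ is flat in the box, so it equals $d\chi$ there. Keep this $\chi$ on the vertices of the cluster, and put $\chi=0$ outside the clusters. Define

$$\xi=\alpha-b+d\chi,\qquad h=h^0-db .$$

Both fields depend only on the labels, and they have these properties:

- $\xi\equiv0\pmod{2\pi}$ on frozen links;
- $d\xi\equiv h\pmod{2\pi}$, and $dh=dh^0$;
- $h=0$ on rigid plaquettes.

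Let $T_\pm$ send $a$ to $a\pm\xi$, keeping $z$ and the labels fixed.

Let $\mathcal A$ be an event on which $q=0$, the labels are admissible and $|h_p|\le\bar h_p$. Here each $\bar h_p$ is a nondecreasing function of the frozen set. Put

$$\Phi=\prod_{p\text{ mobile}}\phi_p,\qquad\phi_p=\inf_{|y|\le\bar h_p}\frac{\psi(F_p+y)\psi(F_p-y)}{\psi(F_p)^2}\in[0,1],$$

and let $\mathcal A'=\mathcal A\cap\{\Phi>0\}$. On $\mathcal A'$ every mobile plaquette satisfies $|F_p\pm h_p|<\pi-\delta$.

**Lemma 3.** *One has*

$$\Omega(T_+\mathcal A')+\Omega(T_-\mathcal A')\ge2Z(0)\langle\mathbf 1_{\mathcal A}\Phi\rangle, \tag{13}$$

$$\langle1-\Phi\rangle\le C\sum_{p\text{ labeled}}\langle\bar h_p^2\rangle . \tag{14}$$

*Proof.* For fixed labels, $T_\pm$ is a translation of the torus of link phases. It leaves the link weights and the weights of rigid plaquettes unchanged. On $\mathcal A'$ it therefore multiplies the density by $\prod_{\rm mobile}\psi(F_p\pm h_p)^2/\psi(F_p)^2$. The arithmetic–geometric mean inequality gives (13).

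For (14), use $1-\Phi\le\sum_{\rm mobile}(1-\phi_p)$. In the term for $p$, we may evaluate $\bar h_p$ with $p$ declared mobile. This does not increase $\bar h_p$, and it makes $\bar h_p$ independent of the label of $p$. Averaging over that label gives

$$\sup_{|y|\le\bar h_p}\big[\psi(F_p)^2-\psi(F_p+y)\psi(F_p-y)\big].$$

The bracket is even in $y$, vanishes at $y=0$ and has a bounded second derivative. So it is at most $C\bar h_p^2$. ∎

## V. Soliton operators

### A. Condensation

We prove Theorem 1(b). Put $q=\delta_c-\delta_{c'}$. For a vertex $x$, let $\rho(x)$ be $\frac12$ plus its $\ell^\infty$ distance to the nearer of the two cube centers. For a plaquette, let $\rho(p)$ be the maximum of $\rho$ over its vertices. We will choose two radii $r<R$, independent of $L$, and assume that the $\ell^\infty$ distance from $c$ to $c'$ is at least $2R+2$.

*Step 1: a Coulomb field.* Lift the centers to $\mathbb R^3$ at their minimal distance $s$. Choose $y$ uniformly in the ball of radius $s$ about their midpoint. Let $h^0_p$ be $2\pi$ times the expected signed number of crossings of $p$ by the projection of the broken line $c\to y\to c'$. Then $dh^0=2\pi q$.

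All these lines are homotopic. So $h^0$ differs by an exact field from $2\pi$ times the integer crossing field of any one of them, and $h^0\equiv d\alpha\pmod{2\pi}$.

A plaquette at distance $\rho$ from an endpoint subtends a solid angle $O(\rho^{-2})$. Only boundedly many of its lifts can be crossed. Therefore

$$|h_p^0|\le C\rho(p)^{-2}.$$

*Step 2: an event of positive probability.* Label only the plaquettes with $\rho(p)\ge r$. Let $\mathcal T$ be the event that $D_x\le\rho(x)^{1/4}$ for all $x$ with $\rho(x)\ge r$. Let $B$ and $B'$ be the two boxes $\rho\le R$, with $N$ links in total. Let $\mathcal I$ be the event that these $N$ links are inactive.

On $\mathcal T\cap\mathcal I$, every frozen cluster contains a vertex with $\rho\ge r$. For large $r$ the labels are then admissible, and (12) gives

$$|h_p|\le\bar h_p:=C\rho(p)^{-7/4}\quad\text{for all }p,$$

with $C$ independent of $r$ and $R$. Since $\sum_{\rho(p)\ge r}\bar h_p^2\le Cr^{-1/2}$, Lemma 2 and (14) allow us to fix $r$ so that $\langle\mathbf 1_{\mathcal T}\Phi\rangle\ge\frac12$. Next we fix $R$ so that

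$$\frac\delta4\left\lfloor\frac{R-r}{\lfloor R^{1/4}\rfloor+1}\right\rfloor\ge1+\sum_{\rho(p)<r}\bar h_p . \tag{15}$$

Let $\mathcal R$ be the event that $|F_p|\le\pi-\tau$ and $\theta_e\ge\tau$ throughout $B\cup B'$. By (11), we can fix $0<\tau<\delta$ so that $P(\mathcal R)\ge\frac34$. Then $\langle\mathbf 1_{\mathcal T\cap\mathcal R}\Phi\rangle\ge\frac14$.

Condition on everything except the labels of the $N$ links. On $\mathcal R$, these links are all inactive with probability at least $\tau^N$. Making them inactive preserves $\mathcal T$ and does not change $\Phi$. Thus, for $\mathcal A=\{q=0\}\cap\mathcal T\cap\mathcal R\cap\mathcal I$,

$$\langle\mathbf 1_{\mathcal A}\Phi\rangle\ge\tau^N/4 . \tag{16}$$

*Step 3: repairing the cores.* Take a configuration in $\mathcal A'$ and put $F'=F\pm h$, so that $dF'=\pm2\pi q$. We have $|F'_p|<\pi$ whenever $\rho(p)\ge r$. Near the two sources this bound may fail, and the shifted configuration may have other hedgehog numbers than $\pm q$.

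Call a link or plaquette of $B$ *interior* if it is not contained in $\partial B$. Put $\sigma=\min(\tau,1/N)$. We claim that there is a field $b'$, supported on interior links, such that

$$|F'_p+(db')_p|\le\pi-\sigma\quad\text{on all interior plaquettes.} \tag{17}$$

Consider the graph whose nodes are the cubes of $B$ and whose edges are the interior plaquettes. Its circulations are exactly the fields $db'$, because its cycle space is generated by the squares surrounding interior links.

Hoffman's circulation theorem [19] says that a circulation with given lower and upper bounds exists if and only if, across every cut, the total lower bound into a set does not exceed the total upper bound out of it. Here this condition reads

$$\sum_{p\in\Gamma}F'_p\le(\pi-\sigma)|\Gamma| . \tag{18}$$

It must hold for each set $S$ of cubes, where $\Gamma$ consists of the interior plaquettes separating $S$ from $B\setminus S$, oriented outward.

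Split $\Gamma$ into components, with two plaquettes adjacent when they share a link. It suffices to verify (18) for each component $\Gamma_0$. There are three cases.

1. *All plaquettes of $\Gamma_0$ have $\rho\ge r$.* The rigid ones have $|F'_p|=|F_p|\le\pi-\tau$. The mobile ones have $|F'_p|\le\pi-\delta$. So (18) holds term by term.

2. *No vertex of $\Gamma_0$ lies on $\partial B$.* The boundary of $\Gamma$ vanishes on interior links, so $\Gamma_0$ is closed. Write $\Gamma_0=\partial Y$, with $Y$ an integer combination of cubes of $B$. The flux through $\Gamma_0$ is $\pm2\pi Y_c$. Each of the six coordinate rays from $c$ crosses $\Gamma_0$ at least $|Y_c|$ times. The flux is therefore at most $\frac\pi3|\Gamma_0|$, which implies (18).

3. *$\Gamma_0$ reaches both $\rho<r$ and $\partial B$.* Its links contain a self-avoiding path of length at least $R-r$ within $r\le\rho\le R$. On $\mathcal T$, any $\lfloor R^{1/4}\rfloor+1$ consecutive links of this path include an unfrozen one. That link lies on a mobile plaquette of $\Gamma_0$, and each plaquette accounts for at most four links. Each mobile plaquette contributes at most $\pi-\delta$, each rigid one at most $\pi$, and each unlabeled one at most $\pi+\bar h_p$. By (15) the flux is at most $\pi|\Gamma_0|-1$. Since $|\Gamma_0|\le N$, (18) follows.

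This proves (17). The same argument applies to $B'$.

*Step 4: comparing the weights.* Let $\mathcal U_\pm$ be the set of configurations in $\mathcal I$ whose interior link phases can be changed so as to give hedgehog numbers $\pm q$, with $|F_p|\le\pi-\sigma$ on all interior plaquettes. Step 3 shows that $T_\pm\mathcal A'\subset\mathcal U_\pm$.

Membership in $\mathcal U_\pm$ depends neither on the interior link phases nor on the plaquette labels. Sum over these labels. Under $\Omega$, given the remaining variables, the interior phases are independent and uniform, because their links are inactive. Moving each phase by less than $\sigma/4$ from a successful choice preserves the hedgehog numbers. Hence

$$Z(\pm q)\ge(\sigma/4\pi)^N\,\Omega(\mathcal U_\pm).$$

Combining this with $Z(q)=Z(-q)$, (13) and (16) gives

$$G(c,c')\ge\frac14\Big(\frac{\sigma\tau}{4\pi}\Big)^N .$$

The right side is independent of $L$, $c$ and $c'$. ∎

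### B. Strong field

We prove Theorem 2. Use the gauge in which the first component of each spinor is nonnegative, and take $|a_e|\le\pi$. There is a cap about the north pole, depending only on $m$, such that $|a_e|<\pi/4$ whenever all spins of $e$ lie in it. Confining all spins to this cap bounds $\zeta$ from below uniformly in $H\ge0$. The constant $M$ can also be chosen independent of $H$.

The string $\ell=(F-da)/2\pi$ vanishes on every plaquette whose spins all lie in the cap. If $d\ell=\delta_c-\delta_{c'}$, the support of $\ell$ contains a self-avoiding path of cubes from $c$ to $c'$. Each cube on the path has a spin outside the cap.

Let $f$ be the indicator that a cube has such a spin. Then $\|f\|\to0$ as $H\to\infty$. Apply (10), with $f$ on the intermediate cubes of the path and with $1$ on $c$ and $c'$. Summing over paths,

$$G(c,c')\le C\sum_{n\ge|c-c'|}6^n\big(M^3\zeta^{-1}\|f\|^{1/8}\big)^{n-1}.$$

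For large $H$ this decays exponentially. ∎

## VI. The massless photon

We now label all plaquettes and take $dh^0=0$. On $\mathcal A'$ the shifts replace $F$ by $F\pm h$ and preserve the constraint.

Let $X$ be a linear function of $F$. Suppose that $X(h)\ge\Delta>0$ on an event $\mathcal E$ of admissible labels, and that $P(\mathcal E^c)+\langle1-\Phi\rangle\le\frac14$. Apply (13) to $\mathcal A=\{q=0\}\cap\mathcal E\cap\{|X|<\Delta/2\}$. The two images are disjoint subsets of $\{|X|\ge\Delta/2\}$. The probability $P_0$ of this last event thus satisfies $P_0\ge2(1-P_0-\frac14)$. So $P_0\ge\frac12$, and

$$\langle X^2\rangle\ge\Delta^2/8 . \tag{19}$$

By (12) we may take $\bar h_p=17(1+\max_{x\in p}D_x)\max|h^0|$. Lemmas 2 and 3 then give

$$\langle1-\Phi\rangle\le CV\max|h^0|^2 . \tag{20}$$

Lemma 2 also shows that the labels are admissible with probability tending to 1 as $L\to\infty$.

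*Proof of Theorem 1(c).* Take $h^0=2\pi n/L^2$ on the plaquettes normal to the third axis, and $h^0=0$ elsewhere, with $n=\lfloor t\sqrt L\rfloor$. This field is closed and its periods lie in $2\pi\mathbb Z$, so it is exact modulo $2\pi$. The shift changes $Q$ by exactly $n$, and the right side of (20) is at most $Ct^2$. For a small fixed $t$, (19) gives $\langle Q^2\rangle\ge n^2/8$. ∎

*Proof of Theorem 1(d).* Write $F_i(y)$ for the flux through the plaquette with center $y$ normal to the axis $i$. Define

$$\mathcal C_{ij}(x)=\frac1V\sum_y\langle F_i(y+x)F_j(y)\rangle,\qquad\hat{\mathcal C}_{ij}(k)=\sum_xe^{-ik\cdot x}\mathcal C_{ij}(x).$$

With $\hat k_i=2\sin(k_i/2)$, the constraint $dF=0$ gives $\sum_i\hat k_i\hat{\mathcal C}_{ij}=0$.

Take a small nonzero lattice momentum $k$, a real unit vector $e\perp\hat k$ and a phase $\varphi$. The field

$$f_i(y)=\sqrt{2/V}\,e_i\cos(k\cdot y+\varphi)$$

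is exact and has unit $\ell^2$ norm. Put $h^0=tf$ and $X=(f,F)$. For a small fixed $t$, the right side of (20) is at most $\frac18$.

We have $X(h)=t-(d^*f,b)$, and $|d^*f|\le C|k|V^{-1/2}$ on each link. By (12),

$$|(d^*f,b)|\le Ct|k|\,V^{-1}\sum_xD_x .$$

By Lemma 2 and Markov's inequality, $X(h)\ge t/2$ with probability at least $\frac{15}{16}$, once $|k|\le k_0$ with $k_0$ small. So (19) gives $\langle X^2\rangle\ge t^2/32$ for large $L$. Averaging over $\varphi=0,\pi/2$ and summing over the two polarizations,

$$\operatorname{tr}\hat{\mathcal C}(k)\ge t^2/16\qquad(0<|k|\le k_0). \tag{21}$$

It remains to pass to position space. Choose a smooth nonzero function $\chi\ge0$ supported in $[1,2]$. For $s>2/k_0$ define

$$Y^s_{ij}(x)=\int\frac{d^3k}{(2\pi)^3}\,e^{-ik\cdot x}\chi(s|k|)\Big(\delta_{ij}-3\frac{\hat k_i\hat k_j}{|\hat k|^2}\Big).$$

By transversality, contracting the bracket with $\hat{\mathcal C}$ gives its trace. Use (21) and Poisson summation, and let $L\to\infty$. The limit may be taken because $Y^s$ decreases rapidly and $|\mathcal C_{ij}|\le\pi^2$. We obtain

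$$\sum_{x,i,j}Y^s_{ij}(x)\,\mathcal C_{ij}(x)\ge\kappa s^{-3}.$$

Cubic symmetry gives $Y^s(0)=0$, and hence $|Y^s(x)|\le Cs^{-4}|x|$. One integration by parts gives $|Y^s(x)|\le Cs^{-2}/|x|$. Consequently, for all large $s$,

$$\sum_{x\ne0}|\mathcal C(x)|\,\min\Big(\frac{|x|}s,\frac s{|x|}\Big)\ge\kappa . \tag{22}$$

If $\mathcal C$ were summable, or if it were $o(|x|^{-3})$, the left side would tend to zero as $s\to\infty$. Both possibilities are therefore excluded. ∎

## VII. Conclusion

We have used an exact equivalence between the hedgehog-free $O(3)$-$\sigma$ model and a $CP_1$ model to determine the behavior of the soliton operator. In families (A) and (B) the spins are disordered and the solitons condense. The topological current has the long-range correlations expected of the photon, the Goldstone boson of the topological symmetry [20]. A strong magnetic field removes the condensate, so there is a phase transition as a function of $H$.

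The proof of Theorem 1 uses only the symmetries of $W$ and Lemma 1. It therefore also covers the monopole-free $CP_1$ model of Ref. [7], for which $W=\exp[4\beta\,\mathrm{Re}(z_x^\dagger z_ye^{-ia})]$, whenever $e^{8|\beta|}<5/4$. In that case one takes $u=\min W$.

On the $m=2$ lattice of Ref. [6] our proof needs the alternating couplings of family (B). The case of equal couplings simulated there remains open. We have not proved a matching upper bound on the flux correlations, ferromagnetic order at large $J$, or the existence of a continuum limit.

## References

[1] J. Stephany and M. Vollmann, arXiv:1710.09920.

[2] R. Banerjee, Phys. Rev. D **49**, 2133 (1994).

[3] K. Furuya and E. C. Marino, Phys. Rev. D **41**, 727 (1990); E. C. Marino, arXiv:cond-mat/9910328.

[4] M.-h. Lau and C. Dasgupta, Phys. Rev. B **39**, 7212 (1989).

[5] M. Kamal and G. Murthy, Phys. Rev. Lett. **71**, 1911 (1993).

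[6] O. I. Motrunich and A. Vishwanath, Phys. Rev. B **70**, 075104 (2004), arXiv:cond-mat/0311222.

[7] A. Pelissetto and E. Vicari, arXiv:2003.14075.

[8] X. Zhang and N. Bultinck, arXiv:2605.13945.

[9] J. Fröhlich and P. A. Marchetti, Commun. Math. Phys. **112**, 343 (1987); **121**, 177 (1989).

[10] T. Kennedy and C. King, Commun. Math. Phys. **104**, 327 (1986).

[11] M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

[12] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[13] D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **226**, 433 (2002).

[14] T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).

[15] P. Miłoś and R. Peled, Commun. Math. Phys. **340**, 1 (2015), arXiv:1404.5895.

[16] B. Berg and M. Lüscher, Nucl. Phys. B **190**, 412 (1981).

[17] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025.

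[18] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[19] A. J. Hoffman, Proc. Symp. Appl. Math. **10**, 113 (1960).

[20] A. Kovner, arXiv:hep-th/0211248.
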